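\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\title{Mechanism Design with Renegotiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a revelation principle for long-term mechanisms that the parties are free to replace by mutual consent. If utility is transferable and mechanisms can keep confidential records, the outcomes implementable under renegotiation are exactly those implementable under full commitment. The canonical mechanism is a direct mechanism together with a fair, budget-balanced bet. Each party receives a private signal about the bet, which lapses if the mechanism is replaced. This mechanism is not renegotiated in any Nash equilibrium of any bargaining protocol, even when its allocation is commonly known to be inefficient. The result holds for any number of parties, general type spaces, and a finite or infinite horizon. The stake need only exceed the surplus that renegotiation could create, and this threshold is sharp. In particular, a durable-good seller who cannot commit not to renegotiate earns the monopoly profit in every equilibrium.
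\end{abstract}

{\small
\textsc{Keywords:} \emph{mechanism design, renegotiation, limited commitment, revelation principle, information design}\\
\textsc{JEL classification:} D82, D86}

\section{Introduction}

A contract protects each party against the others, but whatever the parties have signed, they can agree to replace. Since Hart and Tirole (1988), Dewatripont (1989), and Laffont and Tirole (1990), this fact has been understood to limit what mechanisms can achieve. Optimal mechanisms provide incentives by prescribing inefficient allocations, and once the reports are in, the parties have a common interest in undoing them. The same reasoning underlies the theory of incomplete contracts (Che and Hausch, 1999; Hart and Moore, 1999; Maskin and Moore, 1999; Segal, 1999). It also deprives the analyst of the revelation principle. Doval and Skreta (2022) recover such a principle for a designer who is restricted to short-term mechanisms, by treating what he learns as an object of design. They leave open the case of long-term mechanisms that can be renegotiated.

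This paper provides a revelation principle for that case when utility is transferable. It takes a simple form: \emph{renegotiation adds no constraint to incentive compatibility.} Every outcome that can be implemented under full commitment can be implemented by a mechanism that is never renegotiated. The same mechanism works no matter who makes offers, how often, or through what mediators, and it survives in every Nash equilibrium.

As in Forges (1986) and Myerson (1986), a mechanism is a device that exchanges private messages with the parties and keeps a record of them. The parties can switch it off by unanimous consent and put any other arrangement in its place. The device does not observe their negotiations, cannot burn money or pay outsiders, and does nothing once it is switched off. In particular, it does not hand over its record.

Our canonical mechanisms, which we call \emph{sealed}, add a bet to a direct mechanism. Suppose there are two parties and the horizon is finite. After collecting the reports, the device privately deals each party a nonnegative integer $x_i$, her \emph{ticket}. If the device is still running at the end, party 2 pays party 1
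\[
s\,\frac{x_2-x_1}{x_1+x_2},
\]
or nothing if both tickets are zero. The bet is fair, so it does not affect the incentive to report truthfully. But the parties cannot change the allocation without canceling the bet, and a party who is eager to cancel is likely to be losing. For a suitable distribution of the tickets, the resulting adverse selection rules out every agreement.

Theorem~\ref{thm:main} is the main result. Let $G$ be the largest surplus that a change of allocation can create. If $s>G$, a sealed mechanism has the same equilibrium outcomes under every renegotiation protocol as the underlying mechanism has under commitment. The theorem covers any number of privately informed parties, correlated types, interdependent values, and an infinite horizon. When the parties choose among finitely many actions at each move, the equivalence also holds for sequential equilibria.

We apply the result to the game in which an uninformed principal chooses a long-term mechanism, but can commit neither to leave it in place nor to stop making offers if it is rejected. Theorem~\ref{thm:selection} shows that, under a mild condition on payoffs, he obtains his commitment payoff in every equilibrium. Thus, the Coasian dynamics in Hart and Tirole (1988) depend on the class of contracts available to the seller.

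We then examine the scope of the result. A stake below $G$ is not enough, and no bounded bet is enough if the principal receives no signal (Proposition~\ref{prop:sharp}). Under limited liability, the bet can also be protected from side contracts that try to hedge it (Proposition~\ref{prop:side}). Theorem~\ref{thm:general} uses an unbounded bet to handle evolving information, hidden actions, and outside brokers. Risk neutrality and the confidentiality of the record are used throughout.

\textbf{Related Literature:} Beyond the papers cited above, the cost of renegotiation is studied by Fudenberg and Tirole (1990) under moral hazard, by Battaglini (2007) with evolving types, and by Maestri (2017) and Strulovici (2017) with many rounds of offers. Each of these papers fixes a bargaining protocol. Known remedies rely on risk aversion (Maskin and Tirole, 1999), third parties (Baliga and Sj\"ostr\"om, 2009), or the details of the bargaining game (Evans and Reiche, 2015).

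The idea that asymmetric information can deter recontracting is not ours. Dewatripont and Maskin (1995) show that parties may wish to limit what they observe for this reason. Ortner and Chassang (2018) and von Negenborn and Pollrich (2020) use privately known random incentives to obstruct collusion. The closest work is by Attar, Bozzoli, and Strausz (2025, 2026). They restore the commitment outcome in the model of Fudenberg and Tirole (1990), and in extensions of it, with a mechanism that the agent activates after seeing an offer and that then gives her private information. Their construction puts no additional risk on the equilibrium path and accommodates a risk-averse agent, which ours does not. It is tailored to a protocol in which the principal proposes and the agent can consult the mechanism before answering. A sealed mechanism takes no input after the initial reports, and it works for all protocols and any number of informed parties.

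Our bet borrows from Brooks and Du (2024). In their worst-case information structures for trade and public goods, the distribution of the signals depends only on their sum, and trade can fail although its gains are commonly known (see also Akerlof, 1970, and Carroll, 2016). The method of adding up local incentive constraints is also theirs, and Lemma~\ref{lem:shade} is a discrete version of their calculation. Our contribution is to show that a contract can generate such information at no expected cost, and that doing so yields a general revelation principle.

Finally, Bester and Strausz (2001) and Doval and Skreta (2022) study a principal who can revise the terms unilaterally. Lomys and Yamashita (2022) and Brzustowski, Georgiadis-Harris, and Szentes (2023) show that confidential records help such a principal. Our results do not apply to that problem, because they rely on each party's right to insist on the existing mechanism.

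\textbf{Organization:} Section~\ref{sec:model} sets up the model and defines sealed mechanisms. Section~\ref{sec:main} states the revelation principle and applies it. Section~\ref{sec:scope} studies its scope, and Section~\ref{sec:conclusion} concludes. All proofs are in Appendices~\ref{app:definitions}--\ref{app:scope}.

\section{Model}\label{sec:model}

\textbf{Primitives:} There are $n\geq2$ parties and $T\leq\infty$ periods. Party $i$ privately knows her type $\theta_i\in\Theta_i$. The profile $\theta\in\Theta=\times_i\Theta_i$ is drawn once from a common prior $\mu$. Types may be correlated, and a party may have only one type. In each period an allocation in a set $A$ is implemented, and $\A\subseteq A^T$ is the measurable set of feasible paths. The sets $\Theta_i$ and $A$ are Polish.

Party $i$'s payoff is $u_i(a,\theta)+y_i$. Here $a\in\A$, the function $u_i$ is bounded and measurable, and $y_i$ is the present value of the net payments she receives. Payments always balance: $\sum_iy_i=0$. Let
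\[
G_t=\sup\Big\{\sum_i\big[u_i(a',\theta)-u_i(a,\theta)\big]:\ \theta\in\Theta,\ a,a'\in\A\text{ coincide before period }t\Big\}
\]
be the largest surplus that can be created by changing the allocation from period $t$ on, and write $G=G_1$. If $T=\infty$, we assume $G_t\to0$, as is the case with discounting and bounded flow payoffs.

\textbf{Mechanisms:} A (long-term) \emph{mechanism} is a device that exchanges private and public messages with the parties and keeps a record. At the end of each period it implements an allocation and payments as a possibly random function of that record.

A \emph{static} mechanism $\Gamma=(M,\varphi,y)$ collects one report $m_i\in M_i$ from each party at the outset. It then implements a path drawn from $\varphi(m)\in\Delta(\A)$ and makes payments $y(m)$, where $y$ is bounded. It is \emph{direct} if $M_i=\Theta_i$ for all $i$.

\textbf{Renegotiation games:} A \emph{protocol} adds to each period a finite or infinite sequence of bargaining stages, which take place before that period's allocation is implemented. In each stage the parties receive signals and take actions, and chance may move. Thus a protocol may involve offers, counteroffers, cheap talk, and mediators. The device does not observe these stages. We impose three conditions.
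\begin{enumerate}[label=(R\arabic*)]
\item \emph{Agreements.} Bargaining may at some point produce an agreement. Until then, the device alone determines allocations and payments. An agreement switches the device off and cancels every payment it has yet to make. From then on, the protocol determines the remaining allocations and payments in any feasible and balanced way, for instance through a new mechanism that is renegotiated in turn.
\item \emph{Consent.} At the start of bargaining in any period in which the device is running, each party has a continuation strategy, \emph{refusal}, that prevents an agreement from ever being reached.
\item \emph{Confidentiality.} The rules of the protocol may depend on the history of bargaining and on anything the device has made public. Types and private messages affect the protocol only through the parties' actions.
\end{enumerate}
A mechanism and a protocol define a \emph{renegotiation game}. The parties have perfect recall, and all rules and strategies are measurable. Payments are bounded in any given game, but the bound may vary freely with the protocol.

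\textbf{Equilibrium:} To show that a mechanism is not renegotiated, we use Nash equilibrium, so the conclusion applies to every refinement. To show that an outcome can be sustained, Nash equilibrium is too permissive, because refusal by everyone is always a mutual best reply. We therefore also construct sequential equilibria, which we do in \emph{discrete} games. These are games with finitely many actions at each move, countably supported chance moves, and bounded payoffs that are continuous at infinity. Appendix~\ref{app:definitions} has the definitions.

\textbf{Equilibrium outcomes:} An \emph{outcome} consists of the joint distribution of $(\theta,a)$ and the expected payments conditional on $\theta$. Let $\Out(\mathbf{M},P)$ be the set of Nash equilibrium outcomes of mechanism $\mathbf{M}$ under protocol $P$. Let $\Out^{\mathrm{com}}(\Gamma)$ be the set of Bayes--Nash equilibrium outcomes of a static mechanism $\Gamma$ that cannot be renegotiated, and let $\Out^{\mathrm{com}}=\bigcup_\Gamma\Out^{\mathrm{com}}(\Gamma)$. By the classical revelation principle, $\Out^{\mathrm{com}}$ consists of the outcomes of truthtelling in incentive compatible direct mechanisms.

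\begin{ex}\label{ex:durable}
A seller (party 1) has one unit of a durable good that is worthless to him. A buyer (party 2) values it at $\theta$, drawn from a finite set of positive numbers with maximum $\overline\theta$. If the good changes hands in period $t$, then $u_2=\delta^{t-1}\theta$, where $\delta\in(0,1)$. If it never does, $u_2=0$. In both cases $u_1=0$. Here $G_t=\delta^{t-1}\overline\theta$. Under commitment, the seller sells immediately at the monopoly price and never serves a buyer whose value is below it. Once the buyer has revealed such a value, both parties know that they would gain by trading.
\end{ex}

\subsection{Sealed mechanisms}

Let $\N=\{0,1,\dots\}$ and write $|x|=\sum_ix_i$ for $x\in\N^n$.

\begin{definition}[Bets]\label{def:bet}
A \emph{bet} with stake $s>0$ and index $\alpha>n$ draws $x\in\N^n$, independently of everything else, with probability $\rho(|x|)$, where
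\begin{equation}\label{eq:rho}
\rho(c+1)=\frac{c+1}{c+1+\alpha}\,\rho(c).
\end{equation}
Party $i$ privately observes her ticket $x_i$. When the bet is settled, she receives
\begin{equation}\label{eq:bet}
L_i(x)=\frac{s}{n-1}\Big(1-\frac{nx_i}{|x|}\Big)\quad\text{if }x\neq0,\qquad L_i(0)=0.
\end{equation}
\end{definition}

The weight $\rho(c)$ is of order $c^{-\alpha}$, and the number of profiles with $|x|=c$ is of order $c^{n-1}$. Hence $\rho(0)$ can be chosen so that the probabilities sum to one, and $\E|x|<\infty$ if $\alpha>n+1$. The payments $L_i$ sum to zero, so by symmetry each has mean zero. A party loses at most $s$ and wins at most $s/(n-1)$.

\begin{definition}[Sealed mechanisms]\label{def:sealed}
Let $\Gamma$ be a static mechanism and let $s>G$. The \emph{sealed mechanism} $\Gamma^s$ collects and publishes the reports before bargaining begins, and implements the path and the payments that $\Gamma$ prescribes. In addition:
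\begin{enumerate}[label=(\roman*)]
\item If $T<\infty$, it runs one bet with stake $s$ and an index $\alpha>n$ such that $\alpha G<ns$. The tickets are dealt immediately after the reports, and the bet is settled at the end of period $T$.
\item If $T=\infty$, it divides time into finite blocks and runs one bet in each. The tickets are dealt before the block's first bargaining stage, and the bet is settled at the end of the block. The blocks, stakes, and indices are given in Appendix~\ref{app:definitions}. The stakes sum to at most $s$ in present value.
\end{enumerate}
\end{definition}

The bets depend only on $n$, $s$, and the numbers $G_t$. They do not depend on $\Gamma$, the prior, or the protocol.

\subsection{Discussion}

\textbf{Confidential records:} The textbook argument that an inefficient contract is renegotiated keeps the old terms and improves the allocation. It presumes that the new contract can reproduce the old one. Under (R1) and (R3) it may not be able to. A new contract can ask the parties for their tickets, but it cannot verify their answers. Confidentiality of the messages is also the premise in Doval and Skreta (2022), and the loss of a discarded mechanism's record is the premise in Brzustowski et al.\ (2023). Note that the device imposes no penalty for renegotiating. Any such penalty would be canceled by the agreement.

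\textbf{Private output messages:} In Doval and Skreta (2022), all output messages are public. Here every party receives a private message, including an otherwise uninformed principal. Proposition~\ref{prop:sharp} shows that a bounded bet requires this.

\textbf{Transferable utility:} The bets are settled on the equilibrium path. They cost nothing because the parties are risk neutral. Because payments balance among the $n$ signatories, outsiders may carry messages but may not take a financial position. Section~\ref{sec:general} allows them to do so.

\section{Revelation principle}\label{sec:main}

\begin{theorem}[Revelation principle]\label{thm:main}
Let $\Gamma$ be a static mechanism and let $s>G$. The following hold for every protocol $P$.
\begin{enumerate}[label=(\alph*)]
\item In every Nash equilibrium, $\Gamma^s$ is renegotiated with probability zero.
\item $\Out(\Gamma^s,P)=\Out^{\mathrm{com}}(\Gamma)$.
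\item If $\Theta$ and $M$ are finite and the renegotiation game is discrete, its set of sequential equilibrium outcomes is also $\Out^{\mathrm{com}}(\Gamma)$.
\end{enumerate}
Consequently,
\begin{equation}\label{eq:rp}
\bigcup_{\mathbf{M}}\bigcup_{P}\Out(\mathbf{M},P)\;=\;\Out^{\mathrm{com}}\;=\;\bigcup_{\Gamma\ \mathrm{direct}}\ \bigcap_{P}\Out(\Gamma^s,P).
\end{equation}
\end{theorem}

In words, if an outcome arises from some mechanism under some protocol, then it arises from truthtelling in one sealed direct mechanism under all protocols. The designer can solve the usual program with incentive constraints and need not know how the parties would bargain. Because the bets are fair, participation constraints are unchanged as well. Part (b) also shows that sealing creates no new outcomes, so unique implementation under commitment carries over to renegotiation.

We now outline the proof, which is in Appendix~\ref{app:main}.

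\textbf{Shading the ticket:} Consider the following deviation, which is available in every protocol. If her ticket is zero, party $i$ refuses. Otherwise, she bargains as though her ticket were one lower, that is, as though she stood slightly better in the bet. The parties then behave as they would at the profile $x$ when the true profile is $x+e_i$, where $e_i$ is the $i$th unit vector. This profile has probability $\rho(|x|+1)$ \emph{whichever party shades}. Hence, when we add up the parties' gains from shading, the negotiated payments cancel. For the same reason, the protocol cannot exploit the correlation among tickets in the manner of Cr\'emer and McLean (1988).

Two effects remain. Shading makes each apparent profile less likely, which forgoes part of the surplus from agreements. It also lets the deviator escape a worse position in the bet than she appears to hold. Equations \eqref{eq:rho} and \eqref{eq:bet} make the two effects proportional at every profile: up to a common positive factor, the first costs at most $\alpha G$ and the second yields $ns$. Thus, if agreements have positive probability, some party gains by shading.

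\textbf{Infinite horizon:} A bet must be settled at some date, and the settlement reveals information about the tickets. The parties could then punish shading by withholding later agreements. Such a threat is worth no more than the surplus from those agreements. This gives a recursive bound on the probability of agreement in successive blocks, and we choose the blocks so that its only solution is zero.

\textbf{Sequential rationality:} Part (a) concerns the equilibrium path. A party who misreports might still hope to gain from an offer that truthful types turn down. To exclude this, we let every type send every report with small probability and take a sequential equilibrium of the ensuing bargaining. The argument for part (a) shows that no pair of a type and a report gains from bargaining. This property survives in the limit.

\begin{rem}[Comparison with short-term mechanisms]
The canonical mechanisms of Doval and Skreta (2022) control what the principal learns about the agent's type. A sealed direct mechanism can make all types common knowledge. It controls instead what the parties know about their own claims under the contract.
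\end{rem}

\subsection{The revelation principle at work}\label{sec:work}

We now let the principal choose the mechanism. Party 1, the principal, has no private information. Party 2, the agent, has a type in a finite set $\Theta$, and $\mu$ has full support. The set $A$ is finite, $\A$ is closed, and each $u_i(\cdot,\theta)$ is continuous in the product topology. An outside allocation $a^*$ is always feasible, and we normalize the payoffs from the path $(a^*,a^*,\dots)$ to zero. Let $\A_t$ be the set of feasible paths that equal $a^*$ before period $t$. We assume that, for all $t$, $\theta$, and $\theta'$,
\begin{equation}\label{eq:distinct}
u_2(\cdot,\theta)=u_2(\cdot,\theta')\text{ on }\A_t\quad\Longrightarrow\quad u_1(\cdot,\theta)=u_1(\cdot,\theta')\text{ on }\A_t.
\end{equation}
This always holds with private values. Without it, the principal's payoff may depend on how the agent breaks ties, even under commitment.

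The \emph{mechanism-selection game} is as follows. In each period $t$ in which no mechanism has yet been accepted, the principal offers one from a given collection. The collection is arbitrary, except that it contains a sealed version of every direct mechanism with paths in $\A_t$. If the agent rejects, $a^*$ is implemented, no payment is made, and play moves to period $t+1$. If she accepts, the mechanism starts running and is subject to renegotiation under a protocol that may depend on the history of offers in any way. We study perfect Bayesian equilibria (PBE), defined in Appendix~\ref{app:definitions}.

A principal with belief $\nu$ and full commitment in period $t$ would choose lotteries $\chi(\theta)\in\Delta(\A_t)$ and prices $p(\theta)$ to solve
\begin{align}
V_t(\nu)=\max_{\chi,p}\ &\sum_\theta\nu(\theta)\big[u_1(\chi(\theta),\theta)+p(\theta)\big]\tag{OPT}\label{eq:opt}\\
\text{s.t. }\ &u_2(\chi(\theta),\theta)-p(\theta)\geq0&&\text{for all }\theta,\tag{PC}\label{eq:pc}\\
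&u_2(\chi(\theta),\theta)-p(\theta)\geq u_2(\chi(\theta'),\theta)-p(\theta')&&\text{for all }\theta,\theta'.\tag{IC}\label{eq:ic}
\end{align}

\begin{theorem}[Commitment payoff]\label{thm:selection}
In every PBE of the mechanism-selection game, the principal's payoff is $V_1(\mu)$ and the outcome solves \eqref{eq:opt} for $t=1$ and $\nu=\mu$. Conversely, suppose that every accepted offer leads to a discrete game. Then every such solution is the outcome of a PBE in which play after each accepted offer is a sequential equilibrium.
\end{theorem}

\textbf{Sale of a durable good:} In Example~\ref{ex:durable}, the seller earns the monopoly profit in every equilibrium, for every horizon and every discount factor. In the equilibrium we construct, all types sign, those who value the good at the monopoly price or more buy it, and the others are never served.

One may ask why a seller who expects to lose the bet does not buy the buyer out. To leave her the most she could win, he must settle for a continuation payoff of at most $G-s$. But a high ticket tells him that her ticket is probably high too. With a single bet, his expected payoff from the bet is at least $2s/\alpha-s>G-s$, whatever his ticket.\footnote{This is clear if $x_1=0$. For $k\geq1$, \eqref{eq:rho} gives the telescoping sums $\sum_{c\geq k}\rho(c)/c=\rho(k-1)/\alpha$ and $\sum_{c\geq k}\rho(c)=k\rho(k-1)/(\alpha-1)$. Hence $\E[x_1/|x|\mid x_1=k]=(\alpha-1)/\alpha$ and $\E[L_1\mid x_1=k]=2s/\alpha-s$.} A less generous offer attracts the buyers who expect to do worst in the bet, and Theorem~\ref{thm:main} shows that no such offer is made and accepted in equilibrium.

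\textbf{Incomplete contracts:} In hold-up models, the parties invest, observe a state that a court cannot verify, play a message game, and then renegotiate its outcome. Apply Theorem~\ref{thm:main} in each state, with the prior concentrated on that state. The sealed message game has the same equilibrium payoffs, state by state, as the original game has under commitment, so it supports the same investments. The limits on contracting that this literature derives from efficient renegotiation therefore do not apply to risk-neutral parties who can seal their contract. Symmetric information about the state does not imply symmetric information at the bargaining table.

\section{Scope of the revelation principle}\label{sec:scope}

\subsection{What the bet must do}

Consider the simplest problem. There is one period and no private information. Allocation $a^*$ gives everyone zero, and the only other allocation creates surplus $G>0$. A \emph{betting mechanism} prescribes $a^*$, draws a state from a countable set, and sends the parties signals about it. It then makes bounded, balanced payments $L_i$ that depend on the state and have mean zero. We say that it \emph{fails} if there is a protocol under which the game is discrete and every sequential equilibrium has an agreement with positive probability.

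\begin{prop}[Sharpness]\label{prop:sharp}
A betting mechanism fails in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $L_i\leq s/(n-1)$ for all $i$, for some $s<G$.
\item $n=2$ and party 1 receives no signal.
\item Contrary to (R1), the bet is settled even after an agreement.
\end{enumerate}
\end{prop}

Part (i) holds because one party can profitably pay all the others their largest possible winnings. By Theorem~\ref{thm:main}, any stake above the level at which this buyout breaks even suffices to defeat every other form of bargaining too.

Infinitely many tickets are used only to obtain a probability of exactly zero.

\begin{prop}[Finitely many tickets]\label{prop:finite}
Let $T<\infty$, and modify $\Gamma^s$ by drawing the tickets conditional on $|x|\leq N$. In every Nash equilibrium of every protocol, the probability of an agreement is at most $KN^{n-\alpha}$, where $K$ depends only on $n$, $\alpha$, $s$, and $G$.
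\end{prop}

\subsection{Side contracts}

Under (R1), the parties either keep the mechanism or replace it. They might also try to write a \emph{side contract}, which leaves the device running and adds payments that depend on how the bet is settled. For example, they could commit to switch the device off with probability below one, and otherwise use the settlement to audit their claims about the tickets.

Such an audit needs room for additional rewards or fines. If liability is limited, the original mechanism can leave none. Let $n=2$ and $T<\infty$, and suppose that under any contract the total net payment to party 1 must lie in $[-W,W]$. Suppose $|y_1(m)|+s\leq W$ for all $m$. The \emph{all-in} version of $\Gamma^s$ makes no payment until the end of period $T$. It then publicly draws $\omega\in\{-1,1\}$ with conditional mean $(y_1(m)+L_1(x))/W$, and party 2 pays party 1 the amount $W\omega$.

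We enlarge the class of protocols as follows. The allocation can still be changed only by switching the device off, in which case $\omega$ is never drawn. But the protocol may now replace the net payment by any amount in $[-W,W]$ even if the device keeps running, and this amount may depend on $\omega$. In place of (R2), we require only that a party who refuses from the start of bargaining keeps both the allocation and the payment intact.

\begin{prop}[Side contracts]\label{prop:side}
Let $s>G$. In every Nash equilibrium of every such protocol, with probability one the all-in mechanism is not switched off and the net payment is $W\omega$. The set of equilibrium outcomes is $\Out^{\mathrm{com}}(\Gamma)$.
\end{prop}

We make no claim about side contracts that can stake more than the original mechanism can.

\subsection{Evolving information, hidden actions, and outsiders}\label{sec:general}

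So far, all information about payoffs is present at the outset. Now consider an arbitrary multistage game with finitely many periods. The parties may learn over time, take hidden actions, communicate with a mechanism throughout, and bargain over replacing it. Outside brokers may be counted among the $n$ parties. We assume that each party can refuse from the outset and that, for some $B$, the following bounds hold. Without an agreement, each party's payoff, including the mechanism's payments, lies in $[0,B]$. With an agreement, the payoffs sum to at most $nB$.\footnote{With bounded utilities, bounded payments by the mechanism, and balanced budgets, these bounds are a normalization. A broker needs no veto. It is enough that he can stay out, that he then gets zero, and that he also gets zero when there is no agreement. He need not vote in the ballots defined below.}

We add a bet between two of the signatories. At the outset, party 2 privately observes $x\in\N$, drawn independently with $\Prob(x=k)=2^{-k-1}$. After all moves have been made, and if there has been no agreement, party 1 pays party 2 the amount $s(1-x)$. This bet is fair but unbounded. Nobody else receives a ticket, so a principal can remain uninformed.

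We say that agreements are \emph{ratified by secret ballot} if they require a unanimous simultaneous vote, and a failed vote has no consequence except that its failure is observed.

\begin{theorem}[General environments]\label{thm:general}
In every Nash equilibrium, the probability of an agreement is at most $nB/s$. If agreements are ratified by secret ballot and $s>nB$, this probability is zero, and the Nash equilibrium outcomes are those of the game in which every ballot is declared to have failed.
\end{theorem}

In the latter game the parties are fully committed to the mechanism, and bargaining is only a means of communication. The secret ballot matters because the parties now have later moves with which they could punish someone who is seen to block an agreement.

\section{Conclusions and Further Directions}\label{sec:conclusion}

Risk-neutral parties who can keep a confidential record, and who can stake somewhat more than the surplus at issue, lose nothing by being unable to commit not to renegotiate. A theory in which renegotiation is costly must therefore rest on some further friction. Risk aversion, tight limits on liability, unrestricted hedging, and the power of a court to compel disclosure are natural candidates.

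Each of them raises a question that we leave open. When the stake cannot exceed $G$, which inefficiencies can still be protected under every protocol? Can risk-averse parties be protected under every protocol without bearing risk on the equilibrium path? And what is the revelation principle when a new mechanism inherits the record of the old one? In the last case the bet is useless, by Proposition~\ref{prop:sharp}(iii), and beliefs about types should again play the role they have in Doval and Skreta (2022).

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=2pt}
\item Abreu, D., and H. Matsushima (1992): ``Virtual Implementation in Iteratively Undominated Strategies: Complete Information,'' \emph{Econometrica}, 60.
\item Akerlof, G. (1970): ``The Market for `Lemons','' \emph{Quarterly Journal of Economics}, 84.
\item Attar, A., L. Bozzoli, and R. Strausz (2025): ``Mediated Renegotiation,'' TSE Working Paper 1522.
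\item Attar, A., L. Bozzoli, and R. Strausz (2026): ``Self-Revealing Renegotiation,'' TSE Working Paper 1710.
\item Baliga, S., and T. Sj\"ostr\"om (2009): ``Contracting with Third Parties,'' \emph{American Economic Journal: Microeconomics}, 1.
\item Battaglini, M. (2007): ``Optimality and Renegotiation in Dynamic Contracting,'' \emph{Games and Economic Behavior}, 60.
\item Bester, H., and R. Strausz (2001): ``Contracting with Imperfect Commitment and the Revelation Principle: The Single Agent Case,'' \emph{Econometrica}, 69.
\item Brooks, B., and S. Du (2024): ``On the Structure of Informationally Robust Optimal Mechanisms,'' \emph{Econometrica}, 92.
\item Brzustowski, T., A. Georgiadis-Harris, and B. Szentes (2023): ``Smart Contracts and the Coase Conjecture,'' \emph{American Economic Review}, 113.
\item Carroll, G. (2016): ``Informationally Robust Trade and Limits to Contagion,'' \emph{Journal of Economic Theory}, 166.
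\item Che, Y.-K., and D. Hausch (1999): ``Cooperative Investments and the Value of Contracting,'' \emph{American Economic Review}, 89.
\item Cr\'emer, J., and R. McLean (1988): ``Full Extraction of the Surplus in Bayesian and Dominant Strategy Auctions,'' \emph{Econometrica}, 56.
\item Dewatripont, M. (1989): ``Renegotiation and Information Revelation over Time: The Case of Optimal Labor Contracts,'' \emph{Quarterly Journal of Economics}, 104.
\item Dewatripont, M., and E. Maskin (1995): ``Contractual Contingencies and Renegotiation,'' \emph{RAND Journal of Economics}, 26.
\item Doval, L., and V. Skreta (2022): ``Mechanism Design with Limited Commitment,'' \emph{Econometrica}, 90; arXiv:1811.03579.
\item Evans, R., and S. Reiche (2015): ``Contract Design and Non-Cooperative Renegotiation,'' \emph{Journal of Economic Theory}, 157.
\item Forges, F. (1986): ``An Approach to Communication Equilibria,'' \emph{Econometrica}, 54.
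\item Fudenberg, D., and D. Levine (1983): ``Subgame-Perfect Equilibria of Finite- and Infinite-Horizon Games,'' \emph{Journal of Economic Theory}, 31.
\item Fudenberg, D., D. Levine, and J. Tirole (1985): ``Infinite-Horizon Models of Bargaining with One-Sided Incomplete Information,'' in \emph{Game-Theoretic Models of Bargaining}, ed.\ by A. Roth, Cambridge University Press.
\item Fudenberg, D., and J. Tirole (1990): ``Moral Hazard and Renegotiation in Agency Contracts,'' \emph{Econometrica}, 58.
\item Glicksberg, I. (1952): ``A Further Generalization of the Kakutani Fixed Point Theorem, with Application to Nash Equilibrium Points,'' \emph{Proceedings of the American Mathematical Society}, 3.
\item Hart, O., and J. Moore (1999): ``Foundations of Incomplete Contracts,'' \emph{Review of Economic Studies}, 66.
\item Hart, O., and J. Tirole (1988): ``Contract Renegotiation and Coasian Dynamics,'' \emph{Review of Economic Studies}, 55.
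\item Kreps, D., and R. Wilson (1982): ``Sequential Equilibria,'' \emph{Econometrica}, 50.
\item Laffont, J.-J., and J. Tirole (1990): ``Adverse Selection and Renegotiation in Procurement,'' \emph{Review of Economic Studies}, 57.
\item Lomys, N., and T. Yamashita (2022): ``A Mediator Approach to Mechanism Design with Limited Commitment,'' working paper.
\item Maestri, L. (2017): ``Dynamic Contracting under Adverse Selection and Renegotiation,'' \emph{Journal of Economic Theory}, 171.
\item Maskin, E., and J. Moore (1999): ``Implementation and Renegotiation,'' \emph{Review of Economic Studies}, 66.
\item Maskin, E., and J. Tirole (1999): ``Unforeseen Contingencies and Incomplete Contracts,'' \emph{Review of Economic Studies}, 66.
\item Myerson, R. (1986): ``Multistage Games with Communication,'' \emph{Econometrica}, 54.
\item Myerson, R., and P. Reny (2020): ``Perfect Conditional $\varepsilon$-Equilibria of Multi-Stage Games with Infinite Sets of Signals and Actions,'' \emph{Econometrica}, 88.
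\item Ortner, J., and S. Chassang (2018): ``Making Corruption Harder: Asymmetric Information, Collusion, and Crime,'' \emph{Journal of Political Economy}, 126.
\item Segal, I. (1999): ``Complexity and Renegotiation: A Foundation for Incomplete Contracts,'' \emph{Review of Economic Studies}, 66.
\item Strulovici, B. (2017): ``Contract Negotiation and the Coase Conjecture: A Strategic Foundation for Renegotiation-Proof Contracts,'' \emph{Econometrica}, 85.
\item von Negenborn, C., and M. Pollrich (2020): ``Sweet Lemons: Mitigating Collusion in Organizations,'' \emph{Journal of Economic Theory}, 189.
\end{list}}

\appendix
\numberwithin{equation}{section}

\section{Collected definitions and notation}\label{app:definitions}

\textbf{Blocks:} If $T<\infty$, there is one block, with $t_1=1$, $s_1=s$, and $\alpha_1=\alpha$.

If $T=\infty$, choose $s_1\in(G,s)$ and $\alpha_1>n$ with $\alpha_1G<ns_1$. Let $C=\E|x|+n+3$, where the tickets have index $n+2$, so that $C<\infty$. Set $\gamma_2=(s-s_1)/6$ and, for $k\geq2$,
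\begin{equation}\label{eq:blocks}
\epsilon_k=2^{-3^k},\qquad\gamma_{k+1}=\gamma_k\epsilon_k^2/C,\qquad s_k=3\gamma_k,\qquad\alpha_k=n+2.
\end{equation}
Since $G_t\to0$, there are dates $1=t_1<t_2<\cdots$ with $G_{t_k}\leq\gamma_k$ for $k\geq2$. Block $k$ consists of periods $t_k,\dots,t_{k+1}-1$. Its bet has stake $s_k$, in present value, and index $\alpha_k$. Since $\gamma_{k+1}\leq\gamma_k/2$, the stakes sum to at most $s_1+6\gamma_2=s$.

\textbf{Discrete games:} A multistage game with perfect recall is \emph{discrete} if it has the following properties. The stages are indexed by $\ell=1,2,\dots$, and in each stage each party chooses from a finite set, possibly a singleton. Every chance move has countable support. Payoffs are bounded and \emph{continuous at infinity}: the largest difference in payoffs between two plays that coincide through stage $\ell$ vanishes as $\ell\to\infty$.

We delete the branches to which chance gives probability zero. There are countably many information sets, so the set of behavior strategy profiles is compact and metrizable under pointwise convergence.

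\textbf{Sequential equilibrium:} Suppose an information set $h$ has positive probability under a profile $\sigma$. The \emph{regret} at $h$ is the most that the party who moves there can gain, conditional on $h$, by changing her strategy from $h$ on. A profile is a \emph{sequential equilibrium} if it is the limit of completely mixed profiles whose regret tends to zero uniformly over information sets. In finite games, this gives the equilibria of Kreps and Wilson (1982). The formulation follows Myerson and Reny (2020) in not requiring beliefs over an infinite set to converge.

The next lemma is a standard perturbation argument (compare Fudenberg and Levine, 1983).

\begin{lemma}\label{lem:exist}
In a discrete game, conditional payoffs and regret at first-stage information sets are continuous in the profile. A sequential equilibrium exists. Every sequential equilibrium has zero regret at first-stage information sets, and hence is a Nash equilibrium.
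\end{lemma}

\begin{proof}
Let $\sigma^k\to\sigma$. The probability of each finite history converges. The histories of a given length are countable and their probabilities sum to one, so their distribution converges in total variation. By continuity at infinity, conditional payoffs at $h$ are therefore continuous wherever $h$ has positive probability. The probability of a first-stage information set does not depend on $\sigma$. Thus payoffs there are continuous, and so is regret, by compactness of the strategy sets. This proves the first and last claims.

Fix $\varepsilon\in(0,1)$. Call a mixed action at stage $\ell$ \emph{admissible} if it is a mixture that puts weight at least $\varepsilon2^{-\ell}$ on the uniform distribution. The admissible profiles form a compact convex set. For such a profile $\sigma$, let $R_h(\sigma)$ be the set of admissible mixed actions at $h$ that maximize the mover's conditional payoff when $\sigma$ is followed elsewhere. The correspondence $\times_hR_h$ has nonempty convex values and a closed graph. Any such correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point (Glicksberg, 1952). Call it $\sigma^\varepsilon$.

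By perfect recall and backward induction, no admissible deviation from $\sigma^\varepsilon$ in finitely many stages is profitable at any information set. By continuity at infinity, no admissible deviation is. An arbitrary deviation becomes admissible when uniform trembles of total probability at most $\varepsilon$ are added to it. Hence the regret of $\sigma^\varepsilon$ is everywhere at most $\varepsilon$ times the range of the payoffs. Any limit point as $\varepsilon\to0$ is a sequential equilibrium.
\end{proof}

\textbf{Perfect Bayesian equilibrium:} An assessment in the mechanism-selection game specifies three things. After each history of rejected offers, it gives a belief in $\Delta(\Theta)$ and a countably supported lottery over offers. After each offer, it gives each type's probability of acceptance. After each acceptance, it gives a belief and strategies for the renegotiation game.

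It is a \emph{PBE} if the following hold. Beliefs start at $\mu$, change only with the agent's responses, and obey Bayes' rule where possible. At every history up to and including an acceptance, continuation payments are integrable, and neither the principal nor any type of the agent gains by changing his or her continuation strategy.

The belief $\nu$ after an acceptance may lack full support. In the definition of a sequential equilibrium of the game that follows, we then compute the regret of the $k$th profile under a full-support belief $\nu^k$, where $\nu^k\to\nu$.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

The first lemma computes the total gain from shading.

\begin{lemma}\label{lem:shade}
Fix a bet with stake $s$ and index $\alpha$. Let $q,d_1,\dots,d_n:\N^n\to\R$ be bounded, with $q\geq0$ and $\sum_id_i\leq gq$ for some constant $g$. Define
\begin{align*}
r_i&=\sum_x\rho(|x|)\big[d_i(x)-q(x)L_i(x)\big],\\
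r_i'&=\sum_x\rho(|x|+1)\big[d_i(x)-q(x)L_i(x+e_i)\big].
\end{align*}
Then
\[
\sum_i(r_i'-r_i)\geq(ns-\alpha g)\,\E\left[\frac{q(x)}{|x|+1+\alpha}\right].
\]
\end{lemma}

\begin{proof}
All the series converge absolutely. Fix $x$, and write $c=|x|$ and $d=\sum_id_i$. We have $\sum_iL_i(x)=0$ and
\[
\sum_iL_i(x+e_i)=\frac{s}{n-1}\Big(n-\frac{n(c+n)}{c+1}\Big)=-\frac{ns}{c+1}.
\]
By \eqref{eq:rho},
\[
\frac{\rho(c+1)}{c+1}=\frac{\rho(c)}{c+1+\alpha}\qquad\text{and}\qquad\rho(c)-\rho(c+1)=\frac{\alpha\rho(c)}{c+1+\alpha}.
\]
The contribution of $x$ to $\sum_i(r_i'-r_i)$ is therefore
\begin{equation}\label{eq:term}
\rho(c+1)\Big[d(x)+\frac{ns\,q(x)}{c+1}\Big]-\rho(c)d(x)=\rho(c)\,\frac{ns\,q(x)-\alpha d(x)}{c+1+\alpha}.
\end{equation}
Use $d\leq gq$ and sum over $x$.
\end{proof}

\begin{lemma}\label{lem:none}
Fix a protocol for $\Gamma^s$ and any joint distribution of types and reports. If no party can raise her expected payoff by deviating after the reports, the probability of an agreement is zero.
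\end{lemma}

\begin{proof}
We may imagine that the prescribed path $a^0\sim\varphi(m)$ and the tickets $x^k$ of all blocks are drawn in advance and disclosed only when due. Let $\rho_k$ and $L^k$ describe the bet in block $k$. Let $F_k$ be the event that there is no agreement before block $k$, and $E_k\subseteq F_k$ the event that there is one in block $k$. Write $Q_k=\sum_{j\geq k}\Prob(E_j)$.

\emph{Step 1: Payoffs.} Let $a$ be the realized path and $z_i$ the realized payments to $i$, other than the device's settlement of its bets. Define
\[
D_i=u_i(a,\theta)+z_i-u_i(a^0,\theta)-y_i(m).
\]
Without an agreement, $D_i=0$. On $E_k$, the paths $a$ and $a^0$ coincide before $t_k$ and payments balance, so $\sum_iD_i\leq G_{t_k}$. Party $i$'s payoff is
\[
u_i(a^0,\theta)+y_i(m)+D_i+\sum_k(\one_{F_k}-\one_{E_k})L_i^k(x^k).
\]
Under any strategy profile, $x^k$ is independent of $F_k$, so $\E[\one_{F_k}L_i^k]=0$. Since the stakes are summable, her expected payoff is $b_i+\sum_kr_i^k$, where
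\[
b_i=\E\big[u_i(a^0,\theta)+y_i(m)\big],\qquad r_i^k=\E\big[\one_{E_k}(D_i-L_i^k(x^k))\big].
\]
The term $b_i$ does not depend on behavior after the reports. Because the bets balance,
\begin{equation}\label{eq:total}
\sum_ir_i^k\leq G_{t_k}\Prob(E_k).
\end{equation}

\emph{Step 2: Shading.} Fix $k$. Under the given profile, let
\[
q(x)=\Prob(E_k\mid x^k=x),\qquad d_i(x)=\E[\one_{E_k}D_i\mid x^k=x].
\]
Then $\sum_id_i\leq G_{t_k}q$, and $r_i^k$ is the quantity $r_i$ of Lemma~\ref{lem:shade}.

Consider the following deviation by $i$, which applies only on $F_k$. If $x_i^k=0$, she refuses. Otherwise, she follows her strategy as though her ticket were $x_i^k-1$, both during block $k$ and after any agreement reached in it. If the block ends without an agreement, she refuses from then on. This is feasible by (R2).

The deviation leaves $r_i^j$ unchanged for $j<k$ and makes it zero for $j>k$. Suppose the true tickets are $x+e_i$. By (R3), the tickets affect play before the settlement only through the parties' actions. By (R1), there is no settlement on $E_k$. Hence $(\one_{E_k},\one_{E_k}D_i)$ has the distribution that it has under the original profile when the tickets are $x$. The profile $x+e_i$ has probability $\rho_k(|x|+1)$, and profiles with $x_i^k=0$ contribute nothing. The deviation thus replaces $r_i^k$ by the quantity $r_i'$ of Lemma~\ref{lem:shade}.

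Since the deviation is not profitable, $r_i'-r_i^k\leq\sum_{j>k}r_i^j$. Sum over $i$, and use Lemma~\ref{lem:shade}, \eqref{eq:total}, and the fact that $G_t$ is nonincreasing:
\begin{equation}\label{eq:recursion}
(ns_k-\alpha_kG_{t_k})\,\E\left[\frac{\one_{E_k}}{|x^k|+1+\alpha_k}\right]\leq G_{t_{k+1}}Q_{k+1}.
\end{equation}
If $T<\infty$, there are no later blocks and the right side is zero. Since $ns_1>\alpha_1G$, we get $\Prob(E_1)=0$, as required.

\emph{Step 3: Infinite horizon.} Let $k\geq2$. By \eqref{eq:blocks}, $ns_k-\alpha_kG_{t_k}\geq(2n-2)\gamma_k\geq\gamma_k$. The Cauchy--Schwarz inequality and \eqref{eq:recursion} give
\[
\Prob(E_k)^2\leq C\,\E\left[\frac{\one_{E_k}}{|x^k|+1+\alpha_k}\right]\leq C\,\frac{\gamma_{k+1}}{\gamma_k}\,Q_{k+1}=\epsilon_k^2\,Q_{k+1}.
\]
Therefore
\[
Q_k\leq\sum_{j\geq k}\epsilon_j\sqrt{Q_{j+1}}\leq2\epsilon_k\sqrt{Q_{k+1}}.
\]
In particular, $Q_k\leq\sqrt{Q_{k+1}}$ and $Q_k\leq2\epsilon_k$. Iterating the first bound and then applying the second,
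\[
Q_2\leq Q_k^{\,4/2^k}\leq2^{\,4(1-3^k)/2^k}.
\]
The right side vanishes as $k\to\infty$, so $Q_2=0$. Now \eqref{eq:recursion} with $k=1$ gives $\Prob(E_1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Lemma~\ref{lem:none}.

\emph{Part (b).} Consider a Nash equilibrium with reporting strategies $\tau$. By (a), all bets are settled. They have mean zero conditional on $\theta$, so the outcome is that of $\tau$ in $\Gamma$. A party who switches to $\tau_i'$ and then refuses gets her payoff from $(\tau_i',\tau_{-i})$ in $\Gamma$. Hence $\tau$ is an equilibrium of $\Gamma$.

Conversely, let $\tau$ be an equilibrium of $\Gamma$, and let everyone report according to $\tau$ and then refuse. Since $n\geq2$, no unilateral deviation produces an agreement. This is therefore a Nash equilibrium with the same outcome.

\emph{Part (c).} Sequential equilibria are Nash equilibria, so by (b) their outcomes lie in $\Out^{\mathrm{com}}(\Gamma)$. For the converse, let $\tau$ be an equilibrium of $\Gamma$, and let $\tau^k\to\tau$ be completely mixed. Write $c_i(\theta_i,m_i;\tau_{-i})$ for the payoff in $\Gamma$ of type $\theta_i$ from report $m_i$.

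Let $H^k$ be the renegotiation game in which chance draws the reports according to $\tau^k$. These games have the same information sets for all $k$. By Lemma~\ref{lem:exist}, $H^k$ has a sequential equilibrium $\beta^k$. By Lemma~\ref{lem:none}, there is no agreement under $\beta^k$. Every report has positive probability for every type, and $\beta^k$ is a Nash equilibrium. Hence, for every $(\theta_i,m_i)$,
\begin{quote}
$(*)$ conditional on $(\theta_i,m_i)$ and against $(\tau_{-i}^k,\beta_{-i}^k)$, the strategy $\beta_i^k$ leads to no agreement and yields $c_i(\theta_i,m_i;\tau^k_{-i})$, and no continuation strategy yields more.
\end{quote}
Pass to a subsequence with $\beta^k\to\beta$. Payoffs are continuous in the profile, and so is the probability of an agreement by any given stage. Thus $(*)$ also holds for $(\tau,\beta)$. Since $\tau$ is an equilibrium of $\Gamma$, the profile $(\tau,\beta)$ has zero regret at the reporting stage and induces the outcome of $\tau$.

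For each $k$, choose a completely mixed $\tilde\beta^k$ within distance $1/k$ of $\beta^k$ whose regret in $H^k$ is everywhere at most $1/k$. Then $(\tau^k,\tilde\beta^k)$ is completely mixed and converges to $(\tau,\beta)$. After the reports, its regret is the same as in $H^k$. At the finitely many reporting information sets, its regret tends to zero by Lemma~\ref{lem:exist}. Hence $(\tau,\beta)$ is a sequential equilibrium.

\emph{Equation \eqref{eq:rp}.} Take a Nash equilibrium of any renegotiation game. Let $\Gamma$ be the direct mechanism that, given the reports, implements the distribution over paths and the expected payments generated by the reported types' strategies. The rules of the game do not depend on the true types, so each misreport corresponds to a feasible deviation. Truthtelling is therefore an equilibrium of $\Gamma$, with the same outcome. This shows that the left side of \eqref{eq:rp} is contained in $\Out^{\mathrm{com}}$. By the classical revelation principle and (b), $\Out^{\mathrm{com}}$ is contained in the right side. Finally, the right side is contained in the left side.
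\end{proof}

\section{Proof of Theorem~\ref{thm:selection}}\label{app:selection}

\textbf{Preliminaries:} Let $\bar u=\max|u_2|$. In \eqref{eq:opt}, we can raise all prices by a common amount until some type's payoff is zero. By \eqref{eq:ic}, all types' payoffs then lie in $[0,2\bar u]$, so $|p|\leq3\bar u$. Consider the direct mechanisms with paths in $\A_t$ that satisfy \eqref{eq:pc}, \eqref{eq:ic}, and $|p|\leq3\bar u$. Let $\mathcal K_t$ be the set of their payoff vectors $(U,\Pi)\in\R^\Theta\times\R^\Theta$, where $U(\theta)$ and $\Pi(\theta)$ are the agent's and the principal's payoffs when the type is $\theta$. This set is nonempty, compact, and convex, and $V_t(\nu)=\max_{\mathcal K_t}\nu\cdot\Pi\geq0$. If $T<\infty$, let $\mathcal K_{T+1}=\{(0,0)\}$.

\begin{lemma}\label{lem:static}
Fix $t$.
\begin{enumerate}[label=(\roman*)]
\item Suppose an outcome with paths in $\A_t$ satisfies \eqref{eq:ic} among the types in the support of $\nu$ and gives each of them at least $r\geq0$. Then it gives the principal at most $V_t(\nu)-r$.
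\item For every $\nu$ and $\varepsilon>0$, there is a direct mechanism with paths in $\A_t$ that satisfies \eqref{eq:pc} and gives the principal at least $V_t(\nu)-\varepsilon$ whenever the agent reports optimally.
\item There are a belief $\nu_t^0$ and a solution $\Gamma_t^0$ of \eqref{eq:opt} at $\nu_t^0$ that gives every type zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Raise the prices of the types in the support by $r$. Give each other type her favorite among their options and the outside option. The result is feasible in \eqref{eq:opt}.

(ii) Call two types equivalent if their functions $u_2(\cdot,\theta)$ coincide on $\A_t$. By \eqref{eq:distinct}, so do their functions $u_1(\cdot,\theta)$. Start from a solution of \eqref{eq:opt}. The types in an equivalence class are indifferent among the options assigned to that class. Assign all of them the one the principal prefers. The result is again a solution. If there is only one class, we are done.

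Otherwise, we make incentives strict, in the manner of Abreu and Matsushima (1992). For each pair of inequivalent types, choose a path in $\A_t$ that they value differently and a price strictly between their two values. Consider the mechanism that draws a pair uniformly at random. It sells the path at that price if the reported type values it above the price, and gives the outside option otherwise. This mechanism satisfies \eqref{eq:pc} and treats equivalent reports alike. Truthtelling is optimal for every draw, and for any inequivalent report there is a draw at which truthtelling is strictly better.

Mix this mechanism into the solution with a small weight. Each type's optimal reports are then those in her own class, and they all give the same outcome. For a small enough weight, the principal loses at most $\varepsilon$.

(iii) Consider the game in which one player chooses $\nu\in\Delta(\Theta)$ to maximize $\nu\cdot U$, and another chooses $(U,\Pi)\in\mathcal K_t$ to maximize $\nu\cdot\Pi$. It has an equilibrium by Kakutani's theorem. There, $\nu\cdot\Pi=V_t(\nu)$, so by (i) some type in the support of $\nu$ has $U(\theta)=0$. Every type in the support maximizes $U$. Hence $U\equiv0$.
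\end{proof}

\textbf{Every PBE yields the commitment payoff:} The argument adapts the one by which the lowest type earns no rent in bargaining with one-sided offers (Fudenberg, Levine, and Tirole, 1985). Fix a PBE. At any history of rejected offers, the continuation outcome satisfies \eqref{eq:ic} and \eqref{eq:pc}, because the agent can imitate any type and can reject forever. For each such history at the start of period $t$, take the smallest continuation payoff among the types in the support of the belief. Let $r_t\geq0$ be the supremum of these numbers. If $T<\infty$, set $r_{T+1}=0$.

The principal can secure zero by always offering the sealed mechanism that prescribes $a^*$ forever at no charge, and refusing to renegotiate it. Total surplus from period $t$ on is at most $G_t$. Hence $r_t\leq G_t$.

Consider a period-$t$ history with belief $\nu$. Suppose the principal takes the mechanism in Lemma~\ref{lem:static}(ii), lowers all prices by $r_{t+1}+\varepsilon$, and offers its sealed version. Each type can obtain at least $r_{t+1}+\varepsilon$ by accepting, reporting truthfully, and refusing to renegotiate. If rejection had positive probability, the next belief would be supported on types who reject with positive probability. One of them would get at most $r_{t+1}$, a contradiction.

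So the offer is accepted, the belief remains $\nu$, and subsequent play is a Nash equilibrium for that prior. By Theorem~\ref{thm:main}(b), the principal obtains at least $V_t(\nu)-r_{t+1}-2\varepsilon$. His equilibrium payoff at this history is therefore at least $V_t(\nu)-r_{t+1}$.

Lemma~\ref{lem:static}(i) now implies $r_t\leq r_{t+1}$. Since either $r_{T+1}=0$ or $r_t\leq G_t\to0$, all the $r_t$ are zero. Thus the equilibrium outcome is feasible in \eqref{eq:opt} and yields at least $V_1(\mu)$, so it is a solution.

\textbf{Every solution is a PBE outcome:} We attach to each history of rejected offers a \emph{state} $(\nu,\Gamma)$, where $\nu$ is the belief and $\Gamma$ solves \eqref{eq:opt} at $\nu$ in the current period $t$. The initial state consists of $\mu$ and the given solution.

In state $(\nu,\Gamma)$, the principal offers the sealed version of $\Gamma$ and all types accept. Play continues with the sequential equilibrium built in the proof of Theorem~\ref{thm:main}(c) for truthful reports, where $H^k$ now has a full-support prior $\nu^k\to\nu$. The proof is unchanged, because the agent's payoffs conditional on her type do not depend on the prior. By $(*)$, every type obtains her outcome under $\Gamma$ and can do no better. A rejection leads to the state $(\nu^0_{t+1},\Gamma^0_{t+1})$, or ends the game if $t=T$.

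For any other offer, consider the following auxiliary game. The agent accepts or rejects. Acceptance leads to the renegotiation game for that offer. After a rejection, the principal chooses $(U,\Pi)\in\mathcal K_{t+1}$, and these are the payoffs.

Apply the fixed-point argument of Lemma~\ref{lem:exist} to this game with $\varepsilon=1/k$ and a full-support prior $\nu^k\to\nu$. Include $(U,\Pi)$ as one more coordinate, chosen to be optimal for the posterior after rejection. This best-reply correspondence also has nonempty convex values and a closed graph. Pass to a subsequence along which the strategies, $(U,\Pi)$, and the posteriors after acceptance and rejection all converge.

In the limit, the posteriors obey Bayes' rule where possible, and every type's response is optimal. Play after acceptance is a sequential equilibrium. The vector $(U,\Pi)$ comes from a mechanism $\Gamma'$ that solves \eqref{eq:opt} at the posterior $\nu'$ after rejection. We use these strategies and beliefs, and let rejection lead to the state $(\nu',\Gamma')$.

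It remains to check optimality before an acceptance. After any rejection, the agent is offered the mechanism of the next state, and after further rejections she is offered mechanisms worth zero to her. Never accepting is also worth zero. The best she can do after a rejection is thus to obtain her payoff in the next state, and her prescribed responses are optimal.

For the principal, a single deviation followed by the prescribed play leads to an outcome that satisfies \eqref{eq:ic} and \eqref{eq:pc}. It yields at most $V_t(\nu)$. Now take an arbitrary deviation and any $t'\geq t$. By induction, its expected payoff from acceptances through period $t'$, plus the expectation of $V_{t'+1}$ on the remaining histories, is at most $V_t(\nu)$. Since $V_{t'+1}\geq0$ and perpetual rejection yields zero, letting $t'\to T$ shows that the deviation is not profitable.\qed

\section{Proofs of Section~\ref{sec:scope}}\label{app:scope}

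\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In each case, party 1 can either pass or make one fixed offer to implement the efficient allocation. The others respond publicly and in sequence.

(i) The offer gives each $j\neq1$ a total payoff $v$ with $s/(n-1)<v<G/(n-1)$. Each responder prefers agreement to the bet by a margin that is uniform across states. As regret vanishes uniformly, the last responder accepts with probability approaching one, hence so does the previous one, and so on. Thus the offer is accepted in every sequential equilibrium. Always making it gives party 1 the payoff $G-(n-1)v>0=\E L_1$, so he makes it with positive probability.

(ii) Let $\lambda$ be party 2's expectation of $L_2$ given her signal, and let $\underline\lambda$ be its infimum over signals of positive probability. The offer gives her a total payoff $v=\underline\lambda+G/2$. It conveys no information, so she accepts whenever $\lambda<v$, an event of positive probability. Whenever she accepts, party 1 gets $G-v$ in place of an expected $-\lambda$, a gain of at least $G/2$. So he makes the offer.

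(iii) The offer divides $G$ equally. Every party gains $G/n$ in every state, and the argument in (i) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
The truncated distribution is symmetric, so the bet remains fair. Repeat Steps 1 and 2 in the proof of Lemma~\ref{lem:none}. Up to the normalizing constant, a profile with $|x|<N$ contributes \eqref{eq:term} to the total gain from shading. A profile with $|x|=N$ contributes $-\rho(N)d(x)\geq-\rho(N)G$, because $x+e_i$ is never dealt. The total gain is nonpositive, so
\[
\frac{ns-\alpha G}{N+\alpha}\,\Prob(\text{agreement},\ |x|<N)\leq G\,\Prob(|x|=N).
\]
The probability of an agreement is thus at most
\[
\Big(1+\frac{G(N+\alpha)}{ns-\alpha G}\Big)\Prob(|x|=N),
\]
and $\Prob(|x|=N)$ is of order $N^{n-1-\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:side}]
Draw in advance all the randomness other than $\omega$. Together with the tickets on which the parties act, it determines the path $a$ and the net payments $Z^+$ and $Z^-$ that party 1 receives if $\omega=1$ and $\omega=-1$. If the device is switched off, $Z^+=Z^-$. Let
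\[
\kappa=1-\frac{Z^+-Z^-}{2W}.
\]
Limited liability gives $\kappa\geq0$, with equality only if $Z^+=W$ and $Z^-=-W$. If the device is switched off, $\kappa=1$.

With true tickets $x$, the expectation over $\omega$ of the payment to party 1 is
\[
\frac{Z^++Z^-}{2}+(1-\kappa)\big(y_1(m)+L_1(x)\big).
\]
Relative to the prescribed path $a^0$ and the original payment, party $i$ therefore gains $D_i-\kappa L_i(x)$, where
\begin{align*}
D_1&=u_1(a,\theta)-u_1(a^0,\theta)+\tfrac12(Z^++Z^-)-\kappa y_1(m),\\
D_2&=u_2(a,\theta)-u_2(a^0,\theta)-\tfrac12(Z^++Z^-)+\kappa y_1(m).
\end{align*}
Since $a=a^0$ unless the device is switched off, $D_1+D_2\leq G\kappa$. Refusal makes $\kappa$, $D_1$, and $D_2$ equal to zero.

Let $q(x)=\E[\kappa\mid x]$ and $d_i(x)=\E[D_i\mid x]$ in equilibrium. The variables $\kappa$ and $D_i$ depend on the tickets only through the parties' behavior. So the equilibrium gain and the gain under shading are the quantities $r_i$ and $r_i'$ of Lemma~\ref{lem:shade}. Since $r_i'\leq r_i$ and $2s>\alpha G$, the lemma gives $\kappa=0$ almost surely. This proves the first claim. The second follows as in Theorem~\ref{thm:main}(b).
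\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix a Nash equilibrium, with payoffs $U_i$ and probability of agreement $\pi$. For the first claim, let \emph{blocking} mean refusal. For the second, let it mean following the equilibrium strategy but voting no on every ballot, and then continuing as though the prescribed vote had been cast. When party 2 blocks, she acts on a fresh ticket that she draws herself. For a broker without a veto, blocking means staying out.

Let $\underline U_i$ be party $i$'s expected payoff, excluding the bet, when she alone blocks. If party 1 blocks, the bet is always settled and has mean zero. Hence $U_i\geq\underline U_i$ for all $i\neq2$.

Let party 2 block if $x=0$, and otherwise play as though her ticket were $x-1$. In the first case she gets $\underline U_2+s$. Conditional on $x\geq1$, the variable $x-1$ has the same distribution as $x$. So in the second case she gets her equilibrium payoff, less $s$ whenever the bet is settled. Therefore
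\[
U_2\geq\tfrac12(\underline U_2+s)+\tfrac12\big(U_2-s(1-\pi)\big),
\]
that is, $U_2\geq\underline U_2+s\pi$. Adding over the parties,
\begin{equation}\label{eq:general}
s\pi\leq\sum_i(U_i-\underline U_i).
\end{equation}
The bet cancels in $\sum_iU_i$, so the right side is at most $nB$. This proves the first claim.

Now suppose agreements are ratified by secret ballot. Compare equilibrium play with play in which $i$ blocks, using the same chance moves, private randomizations, and acted-upon ticket. On the event that equilibrium play has no agreement, every ballot fails in both, and $i$'s payoff excluding the bet is the same in both. (A broker without a veto gets zero in both.) On the complementary event, the equilibrium payoffs sum to at most $nB$, and each blocker's payoff excluding the bet is nonnegative. The right side of \eqref{eq:general} is thus at most $nB\pi$. Since $s>nB$, we conclude that $\pi=0$.

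Finally, any strategy in the game in which all ballots fail can be reproduced in the actual game by its blocking version. Hence an equilibrium of the actual game, having no agreement, is an equilibrium of that game with the same outcome. Conversely, take an equilibrium of that game and let every voter use the blocking version of her strategy. No unilateral deviation can make a ballot pass, so this is an equilibrium of the actual game with the same outcome.
\end{proof}

\end{document}
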